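\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tX}{\tilde{\mathcal{X}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Local contractibility of spaces of locally flat embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

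\begin{abstract}
We prove that the space $\Emb(M,N)$ of locally flat embeddings, with the
compact-open topology, is not locally contractible at any embedding that has a
product neighborhood, provided that $M$ is a closed smooth manifold with
$H^1(M;\Z)\neq 0$ and the codimension $c$ is at least three. So the theorem of
\v{C}ernavski\u{\i} and Edwards--Kirby does not extend from homeomorphisms to
embeddings. We also show that $\Emb(M,M\times\R^c)$ does not have the homotopy
type of a CW complex, and that the action of the homeomorphism group on
embeddings has no local sections. As an example, we find that the space of tame
circles in $\R^n$, $n\geq 4$, is nowhere locally contractible.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a closed manifold and $N$ a manifold of larger dimension, and write
$\Emb(M,N)$ for the space of locally flat embeddings of $M$ in $N$ with the
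compact-open topology. Our aim is to show that, in codimension at least three
and under a simple condition on $M$, this space is not locally contractible.

The condition is that $H^1(M;\Z)$ be nonzero. So $M$ can be a circle, a torus of
any dimension, an orientable surface of positive genus, or any manifold that
fibers over the circle.

The homeomorphism group of a compact manifold is locally contractible, by the
theorem of \v{C}ernavski\u{\i} \cite{Ce} and Edwards--Kirby \cite{EK}; the second
paper proves a similar deformation theorem for embeddings of codimension zero.
In codimension at least three, the classical results point the same way.
Sufficiently close locally flat embeddings are related by a small isotopy (see
\cite{DV}). For families, Lashof \cite[Appendix]{La}, relying on work of
\v{C}ernavski\u{\i}, compares the singular complex of $\Emb(M,N)$ with the simplicial
set of locally flat isotopies, which is the model generally used in its place
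(e.g., \cite[Appendix A]{GK}). In such statements the number of parameters is
fixed in advance, whereas local contractibility asks for one neighborhood that
works for all of them. To our knowledge, it has not been decided whether such a
neighborhood exists.

For knots in dimension three there is already an obstruction at the level of
path components. Melikhov and Repov\v{s} \cite{MR} found a knot in the solid torus
which is homotopic, but not topologically isotopic, to the core, and Melikhov
\cite{Me1,Me2} has studied finite type invariants of topological isotopy and
applied them to long chains of Mazur-type links. In codimension at least three
these knots become trivial.

Our first main result shows that local contractibility fails nevertheless; see
\S\ref{S:Applications} for the proofs of the theorems stated here.

\begin{thm}\label{T:1}
Let $M$ be a closed connected smooth manifold with $H^1(M;\Z)\neq0$, and let $N$ be
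a topological manifold of dimension $\dim M+c$, where $c\geq3$. Assume that
$f\colon M\to N$ extends to an open embedding $M\times\R^c\to N$. Then $\Emb(M,N)$
is not locally contractible at $f$. In particular, it is not an absolute
neighborhood retract.
\end{thm}

The failure is visible in homology, in degrees that grow as the neighborhood
shrinks. More precisely, we prove the following.

\begin{thm}\label{T:2}
Let $M$ and $c$ be as above. For every neighborhood $\U$ of the zero section in
$\Emb(M,M\times\R^c)$, the map
$$H_{r(c-2)}(\U;\F)\to H_{r(c-2)}\big(\Emb(M,M\times\R^c);\F\big)$$
is nonzero for all sufficiently large $r$. The space $\Emb(M,M\times\R^c)$ is not
homotopy equivalent to a CW complex.
\end{thm}

The classes are carried by families of smooth embeddings, parameterized by
$(S^{c-2})^r$, which lie within distance $O(1/r)$ of the zero section
(\S\ref{S:Lassos}). They are the wheel-like ribbon cycles of Sakai and Watanabe
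\cite{SW}, made small and strung along a loop in $M$. The difficulty is to
detect them by an invariant that survives an arbitrary continuous deformation
through locally flat embeddings, along which no tubular neighborhoods are given.
We do this in \S\ref{S:Class} by counting the fixed points of a deck
transformation, composed with a deformation of the complement. The count is a
form of Dold's fiberwise index \cite{Do}. The idea of recording loops at the
fixed points, so as to detect torsion, comes from parameterized
Lefschetz--Nielsen theory \cite{GN}, and the use of the shift on half of an
infinite cyclic cover comes from Farrell's fibering obstruction \cite{Fa}.

As another application, we see that the theorem of Palais \cite{Pa} on local
sections for smooth embeddings has no topological counterpart.

\begin{thm}\label{T:3}
In the situation of Theorem \ref{T:1}, assume that $N$ is closed. Then the map
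$\Homeo(N)\to\Emb(M,N)$, $h\mapsto h\circ f$, has no continuous section over any
neighborhood of $f$.
\end{thm}

Finally, in \S\ref{S:Example} we specialize to circles in Euclidean space. Our
method gives no information when $H^1(M;\Z)=0$.

\bigskip
\noindent{\bf Conventions.} Homology and cohomology have coefficients in $\F$
unless stated otherwise. A space is \emph{locally contractible} at a point if
each neighborhood of the point contains another one that is null-homotopic in
it. The manifold $M$, of dimension $m$, and the integer $c$ are always as in
Theorem \ref{T:1}, and $n=m+c$. We put $B=S^{c-1}$, with base point $*$, and
write $\Omega B$ and $LB$ for its based (Moore) and free loop spaces.

\section{Embeddings and their complements}\label{S:Complements}

This section collects the elementary facts that we need.

\subsection{Families of embeddings}

Let $V=M\times D^c$, with a product Riemannian metric, and let $\E$ be the space
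of locally flat embeddings of $M$ in the interior of $V$ that are homotopic to
the zero section. By a {\bf family} we mean a continuous map $z\mapsto f_z$ from
a compact smooth manifold $Z$, possibly with boundary, to $\E$. Its
{\bf complement} is
$$\X=\{(z,y)\in Z\times V \mid y\notin f_z(M)\}.$$
This is an open subset of $Z\times V$, hence a smooth manifold. We denote its
fibers over $Z$ by $X_z$, and call a map \emph{fiberwise} if it preserves $z$.

By general position, removing a closed locally flat submanifold of codimension
at least three from a manifold does not change $\pi_0$ or $\pi_1$. We use this
repeatedly.

\begin{lem}\label{L:fiber}
For every $f\in\E$, the inclusion $\partial V\to V\setminus f(M)$ is a homotopy
equivalence.
\end{lem}

\begin{proof}
Both spaces have fundamental group $\pi_1M$. Let $f'\colon M'\to V'$ be the lift
of $f$ to the universal covers. It is a proper homotopy equivalence, so by
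Poincar\'e--Lefschetz duality
$$H_k(V'\setminus f'(M'),\partial V';\Z)\cong H^{n-k}_c(V',f'(M');\Z)=0.\qedhere$$
\end{proof}

\subsection{Continuous choices}

\begin{lem}\label{L:retract}
Let $V'$ be a smooth manifold, possibly with corners, and $W\subset V'$ a closed
subpolyhedron. Let $\Y\subset Z\times V'$ be an open set containing $Z\times W$,
and assume that each inclusion $W\to Y_z$ is a weak equivalence. Then there is a
fiberwise strong deformation retraction of $\Y$ onto $Z\times W$.
\end{lem}

\begin{proof}
Consider the pairs $(z,\gamma)$, where $\gamma$ is a path in $Y_z$ ending in $W$.
The map $(z,\gamma)\mapsto(z,\gamma(0))\in\Y$ is the restriction of a fibration
to an open subset, so it is a microfibration, and its fibers are weakly
contractible. Such a map is a Serre fibration \cite[Lemma 2.2]{We}. Therefore the
section over $Z\times W$ given by the constant paths extends over $\Y$.
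\end{proof}

In particular, the complement $\X$ of any family deformation retracts fiberwise
onto $Z\times\partial V$. So the projection $Z\times M\times B\to B$ extends to a
map
$$\varphi\colon\X\to B,$$
which is unique up to homotopy relative to $Z\times\partial V$.

The next lemma is a selection theorem of Michael's type; see \cite{Gu}. We
include the proof of the case that we use.

\begin{lem}\label{L:select}
Let $K$ be a locally finite simplicial complex of dimension $q$, let
$\mathcal P$ be a space, and let $E_0\subset\dots\subset E_q$ be open subsets of
$K\times\mathcal P$, with fibers $E_i(y)\subset\mathcal P$ over $y\in K$. Assume
that each $E_0(y)$ is nonempty and that, for $i<q$, every map $S^i\to E_i(y)$ is
null-homotopic in $E_{i+1}(y)$. Then there is a map $u\colon K\to\mathcal P$ with
$u(y)\in E_q(y)$ for all $y$.
\end{lem}

\begin{proof}
We construct successive subdivisions $K_i$ of $K$, and maps $u_i$ from the
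$i$-skeleton of $K_i$ to $\mathcal P$, such that $u_i$ sends the $i$-skeleton of
each closed simplex $\sigma$ into $E_i(y)$ for all $y\in\sigma$. Then $u=u_q$ is
the desired map. Since $E_0$ is open, $K_0$ and $u_0$ exist.

Suppose that $K_i$ and $u_i$ are given. Let $y$ be an interior point of the
simplex $\sigma(y)$, and extend $u_i$ over the $(i+1)$-skeleton of $\sigma(y)$
with values in $E_{i+1}(y)$. Choose a neighborhood $G_y$ of $y$ such that, at
every $y'\in G_y$, this extension has values in $E_{i+1}(y')$ and the largest
barycentric coordinates of $y'$ belong to vertices of $\sigma(y)$. Take $K_{i+1}$
so fine that the closed star of each simplex lies in some $G_y$. Let
$\pi\colon K_{i+1}\to K_i$ be a simplicial map sending each vertex to a vertex at
which it has the largest barycentric coordinate. Define $u_{i+1}=u_i\circ\pi$ on
the $i$-skeleton. On an $(i+1)$-simplex whose star lies in $G_y$, define it to be
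$\pi$ followed by the extension chosen for $y$.
\end{proof}

\subsection{The eventual Hurewicz theorem}

The following is a simple case of a theorem used throughout controlled topology
\cite[\S5]{Qu}.

\begin{lem}\label{L:Hurewicz}
Consider a sequence of maps between pairs of simply connected spaces, each of
which is zero on integral relative homology. For $k\geq1$, the composite of any
$2^{k-1}-1$ consecutive maps factors through a $k$-connected pair of simply
connected spaces.
\end{lem}

\begin{proof}
The case $k=1$ is clear. Given $2^k-1$ maps, the first $2^{k-1}-1$ factor through
a $k$-connected pair $A$, and the last $2^{k-1}-1$ through a $k$-connected pair
$A'$. The resulting map $A\to A'$ is zero on homology, hence on $\pi_{k+1}$ by
the relative Hurewicz theorem. For each generator of $\pi_{k+1}(A)$, a
null-homotopy in $A'$ lets us attach a $(k+1)$-cell to the subspace and a
relative $(k+2)$-cell which kills the generator. The pair so obtained is
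$(k+1)$-connected, and $A\to A'$ extends over it.
\end{proof}

\section{Pushing the complement away from a family}\label{S:Push}

If a family came with tubular neighborhoods, we could push its complement
radially into a compact subset. In this section we show that a push of this kind
always exists. This is where it matters that $Z$ is finite-dimensional.

\begin{prop}\label{P:push}
Let $\X$ be the complement of a family, and let $\eps>0$. There is a fiberwise
homotopy $b_t\colon\X\to\X$, starting at the identity and stationary on
$Z\times\partial V$, whose tracks have diameter less than $\eps$, and such that
$b_1(\X)$ has compact closure in $\X$.
\end{prop}

\begin{proof}
Put $q=\dim Z+n$ and $J=2^q$. We proceed in three steps.

\medskip\noindent{\em Step 1, inside a chart.}
Let $f\in\E$, and take a chart $\R^m\times\R^c$ in $V$, with coordinates $(u,v)$,
which meets $f(M)$ in $\R^m\times0$. We use $f$ to identify $\R^m$ with an open
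subset of $M$. For $0<\eta<1$, put
$$U_j=\{|u|<j,\ |v|<1\},\qquad U_j^\eta=U_j\cap\{|v|>\eta\}.$$
We claim that, for all $g\in\E$ close enough to $f$, the inclusion
\begin{equation}\label{E:box}
(U_1\setminus g(M),U_1^\eta)\to(U_J\setminus g(M),U_J^\eta)
\end{equation}
factors through a $(q+1)$-connected pair.

We may assume that $g$ is within $\min(\eta,1/4)$ of $f$ on $\{|u|\leq J+3\}$, and
that it sends no other point of $M$ into $\{|u|\leq J+2,\ |v|\leq1\}$. Set
$$Q=\{|u|\leq J+2,\ |v|\leq\eta\},\qquad G=Q\cap g(M),\qquad Q_j=Q\cap\{|u|\geq j\}.$$
Alexander duality gives isomorphisms, compatible with increasing $j$,
$$H_k(U_j\setminus g(M),U_j^\eta;\Z)\cong\check H^{n-k}(Q,G\cup Q_j;\Z).$$
By the Tietze theorem, $g^{-1}|_G$ extends to a map $\lambda\colon Q\to\R^m$
within $1/4$ of the coordinate $u$. For $j<J$, let $\rho\colon Q\to Q$ be
$g\circ\lambda$ where $|u|\leq j+1$, the identity where $|u|\geq j+2$, and the
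linear interpolation in between. Then $\rho$ fixes $G$, changes $u$ by at most
$1/2$, and has image in $G\cup Q_j$. The straight line homotopy from $\id$ to
$\rho$ shows that the inclusion $(Q,G\cup Q_{j+1})\to(Q,G\cup Q_j)$ is zero on
cohomology. So each inclusion
$(U_j\setminus g(M),U_j^\eta)\to(U_{j+1}\setminus g(M),U_{j+1}^\eta)$ is zero on
homology. All of these spaces are simply connected because $c\geq3$, and the
claim follows from Lemma \ref{L:Hurewicz}.

\medskip\noindent{\em Step 2, near one point of $Z$.}
Fix $z_0\in Z$, put $f=f_{z_0}$, and let $A_\delta\subset V$ be the set of points
at distance more than $\delta$ from $f(M)$. Write $D(y,\eps)$ for the open ball
in $V$. Given an arbitrarily small $\eps_q$, we choose numbers
$\eps_0<\dots<\eps_q$ and $\delta_0>\dots>\delta_q$ so that the pairs
$$\Pi_i(z,y)=\big(D(y,\eps_i)\setminus f_z(M),\ D(y,\eps_i)\cap A_{\delta_i}\big)$$
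have the following property: for all $y\in V$, and all $z$ in a neighborhood
$Z_0$ of $z_0$, each inclusion $\Pi_i\to\Pi_{i+1}$ factors through a
$(q+1)$-connected pair.

The $\eps_i$ are chosen first, by descending induction. Given $\eps_{i+1}$, take
finitely many charts as in Step 1 whose boxes $U_1$ cover $f(M)$ and whose boxes
$U_J$ have diameter less than $\eps_{i+1}$. Choose $\eps_i$ so that each ball of
radius $\eps_i$ lies either in one of the $U_1$ or outside a fixed neighborhood
of $f(M)$. Next choose $\delta_0$ so that every ball of radius $\eps_0$ meets
$A_{\delta_0}$. Given $\delta_i$, choose $\eta$ so that
$U_1\cap A_{\delta_i}\subset U_1^\eta$ in each of these charts. Then choose
$\delta_{i+1}$ so that $A_{\delta_{i+1}}$ contains the sets $U_J^\eta$ and the
balls of the second kind. Finally, choose $Z_0$ so that, for $z\in Z_0$, Step 1
applies to $f_z$ in all the charts and $f_z(M)$ misses the closure of
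$A_{\delta_q}$. Now $\Pi_i\to\Pi_{i+1}$ factors either through \eqref{E:box} or
through the pair $(D(y,\eps_i),D(y,\eps_i))$.

For $z\in Z_0$ and $y\in X_z$, let $E_i(z,y)$ be the set of paths in
$D(y,\eps_i)\setminus f_z(M)$ which end in $A_{\delta_i}$ and start in the ball
about $y$ of radius $\min(\eps_0,\dist(y,f_z(M)))$. Since $\eps_q$ is small, that
ball is convex, and $E_i(z,y)$ is a model for the homotopy fiber of $\Pi_i(z,y)$.
The conditions defining it are open, and $E_0(z,y)$ is nonempty because
$D(y,\eps_0)\setminus f_z(M)$ is connected. So Lemma \ref{L:select} selects a
path in $E_q(z,y)$ continuously. Precede it by the geodesic from $y$ to its
starting point, and multiply the time parameter by a function which vanishes on
$\partial V$ and equals $1$ off a thin collar. This gives a homotopy with the
required properties over any compact subset of $Z_0$.

\medskip\noindent{\em Step 3, over all of $Z$.}
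Choose a finite cover of $Z$ by sets $Z_0$ as in Step 2, of multiplicity at most
$\dim Z+1$. Choose functions $Z\to[0,1]$ supported in these sets, such that at
each point one of them equals $1$. Perform the homotopies of Step 2 one after
the other, multiplying the time parameter of each by the corresponding function.
Over the set where a given function equals $1$, the image is relatively compact
after the corresponding stage, and it remains so afterwards. Each point is moved
in at most $\dim Z+1$ stages, so the tracks are as small as we like.
\end{proof}

\section{The fixed point class of a family}\label{S:Class}

Choose a connected two-sided hypersurface which does not separate $M$, and an
embedded circle $C$ which meets it once, transversally. The dual cohomology class
is represented by a smooth map $M\to\R/\Z$ which restricts to a diffeomorphism on
$C$, and which on a tubular neighborhood of $C$ factors through the projection to
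$C$. Let $\tilde M$, $\tilde V$ and $\tX$ be the associated infinite cyclic
covers. We write $s$ for the deck transformation and $\theta$ for the lifted
real-valued function, so that $\theta\circ s=\theta+1$. We may assume that $0$ is
a regular value of $\theta$. The pullback of $\varphi$ to $\tX$ is again called
$\varphi$, and we put $\partial=Z\times\partial\tilde V$.

\subsection{The index}

Suppose that $Z$ is a closed manifold of dimension $q$. Let $g$ be a fiberwise
map from an open subset of $\tX$ to $\tX$, whose fixed set is compact and misses
$\partial$, and let $h$ be a homotopy from $\varphi$ to $\varphi\circ g$. After a
small perturbation of $g$ near its fixed set, we may assume that the fixed point
equation is smooth and transverse there. The fixed set is then a closed manifold
of dimension $q$, and $h$ assigns a loop in $B$ to each of its points. We denote
the resulting class by
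$$I(g,h)\in H_q(LB).$$
The usual transversality argument shows that it is well defined and depends only
on $(g,h)$ near the fixed set. It also shows that $I(g,h)$ is unchanged by
homotopies of $(g,h)$, and more generally by bordisms of $Z$ over which all the
data extend, as long as the total fixed set is compact and misses $\partial$.

\subsection{Admissible homotopies}

\begin{defn}\label{D:admissible}
A fiberwise homotopy $k_t\colon\tX\to\tX$, starting at the identity, is
{\bf admissible} if it satisfies the following conditions:
\begin{itemize}
\item[$\mathbf{A1.}$] It is stationary on $\partial$.
\item[$\mathbf{A2.}$] There is a number $a_0$ such that
$\theta(k_ty)\geq\min(\theta(y)-1/3,\,a_0)$ for all $y$ and $t$.
\item[$\mathbf{A3.}$] For every $a$, the set $k_1(\{\theta\geq a\})\setminus\partial$
has compact closure in $\tX$.
\end{itemize}
\end{defn}

\begin{lem}\label{L:exists}
Every family has an admissible homotopy.
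\end{lem}

\begin{proof}
Lift to $\tX$ a homotopy $b_t$ as in Proposition \ref{P:push}, chosen to change
$\theta$ by less than $1/8$, and a deformation retraction $d_t$ of $\X$ onto
$Z\times\partial V$. Let $\chi\colon\R\to[0,1]$ be continuous, with $\chi=0$ on
$(-\infty,1/8]$ and $\chi=1$ on $[1/4,\infty)$. Follow $b_t$ by the homotopy
$y\mapsto d_{t\chi(\theta(y))}(y)$. The set $b_1(\tX)$ is relatively compact
modulo $s$, so $d_t$ changes $\theta$ on it by a bounded amount. This gives
($\mathbf{A2}$). Points with $\theta\geq1/2$ end in $\partial$, and
$b_1(\{a\leq\theta\leq1/2\})$ is relatively compact. This gives ($\mathbf{A3}$).
\end{proof}

\begin{lem}\label{L:unique}
Let $Z$ be closed and $k_t$ admissible. Then the class
$$\tau(f)=I(k_1\circ s,\ \varphi\circ k_t\circ s)$$
is defined, and it depends only on the family $f$.
\end{lem}

\begin{proof}
Let $k'_t$ be another admissible homotopy. Consider the maps
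$k_u\circ k'_v\circ s$, where $(u,v)$ runs along two sides of the unit square,
from $(1,0)$ through $(1,1)$ to $(0,1)$, and equip them with the concatenated
homotopies. It is enough to show that their fixed points lie in one compact set
and miss $\partial$.

Let $y$ be a fixed point. It is not in $\partial$, where all these maps equal $s$.
By ($\mathbf{A2}$) we have $\theta(y)\geq\min(\theta(y)+1/3,\,a_0-1/3)$, so
$\theta(y)\geq a_0-1/3$. If $u=1$, then ($\mathbf{A2}$) for $k'$ and
($\mathbf{A3}$) for $k$ put $y$ in a fixed compact set. If $v=1$, then $k'_1sy$ is
not in $\partial$, so it lies in a fixed compact set by ($\mathbf{A3}$) for $k'$.
Hence so does $y=k_uk'_1sy$.

Finally, changing $\varphi$ by a homotopy changes the map from the fixed set to
$LB$ by a homotopy.
\end{proof}

\begin{thm}\label{T:class}
There is a homomorphism $H_q(\E)\to H_q(LB)$ which, for every family $f$ over a
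closed $q$-manifold $Z$, sends $f_*[Z]$ to $\tau(f)$.
\end{thm}

\begin{proof}
Apply Lemma \ref{L:exists} to a family over a bordism. The argument of Lemma
\ref{L:unique} shows that the fixed set is compact, so $\tau$ is a homomorphism
on the unoriented bordism group $\mathfrak N_q(\E)$. By
\cite[\S17]{CF}, the group $H_q(\E)$ is the quotient of $\mathfrak N_q(\E)$ by the
classes of the families $Z'\times Z''\to Z'\to\E$ with $\dim Z''>0$. For such a
family we can pull back all choices from $Z'$. The fixed set is then a product
$F\times Z''$, and the map to $LB$ factors through $F$. So $\tau$ vanishes on it.
\end{proof}

\section{Chains of lassos}\label{S:Lassos}

In this section we construct small families and compute their fixed point class.
Fix a large integer $r$, and put $P=(S^{c-2})^r$. The coordinates $p_i$ of a point
of $P$ are indexed by integers modulo $r$.

\subsection{The construction}

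Choose regular values $\theta_i$ of $\theta$, for $i\in\Z$, with $\theta_0=0$,
$\theta_{i+r}=\theta_i+1$ and $|\theta_i-i/r|<1/(10r)$. We call
$\{\theta=\theta_i\}\subset\tilde V$ the $i$th \emph{wall}, and
$\{\theta_i\leq\theta\leq\theta_{i+1}\}$ the $i$th \emph{block}. Over the tubular
neighborhood of $C$, the manifold $\tilde V$ is a cylinder
$$T=\R\times D^{m-1}\times D^c$$
with first coordinate $\theta$. We identify $\tilde M$ with the zero section. All
choices below are made $s$-equivariantly, in the interior of $T$.

In the interior of the $i$th block choose a small round $m$-sphere $\Sigma_i$
which bounds a ball disjoint from $\tilde M$. Choose an arc $\alpha_i$ which
starts on the axis of $T$ in the interior of block $i-1$, crosses the $i$th wall
once transversally, and ends on $\Sigma_i$. The arcs are disjoint, and their
interiors miss $\tilde M$ and the spheres, with one exception: $\alpha_{i+1}$
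passes through a single point of $\Sigma_i$, and is not tangent to it there. We
make these choices within distance $O(1/r)$ of the axis.

Near the exceptional point take coordinates $\R^m\times\R\times\R^{c-1}$ in which
the sphere and the arc are the first two factors. For $p\in D^{c-1}$, let
$\Sigma_i(p)$ be obtained from $\Sigma_i$ by moving the point $(u,0,0)$ to
$(u,0,\beta(u)p)$, where $\beta$ is a small bump function with $\beta(0)>0$. The
family of spheres $\Sigma_i(p)$ meets $\alpha_{i+1}$ exactly once, at $p=0$, and
transversally.

For $p\in P$, form the connected sum of $\tilde M$ with all the spheres
$\Sigma_i(p_i)$, by means of thin tubes along the arcs $\alpha_i$. Each tube is the
side of an $(m+1)$-dimensional band, and does not depend on $p$. A tube together
with its sphere is a disk, which we call a {\bf lasso}. We parameterize the lasso
by the small disk of $\tilde M$ that it replaces, and pass to the quotient by
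$s$. This gives a smooth family
$$f\colon P\to\E$$
whose members are within distance $O(1/r)$ of the zero section. The part of the
$i$th lasso in the $i$th block is a disk, called the $i$th {\bf cap}.

Let $\Y_i=\tX\cap\{\theta\geq\theta_i\}$, with fibers $Y_{i,p}$, and let
$\partial_i=\partial\tilde V\cap\{\theta\geq\theta_i\}$. We use the points of the
line $\R\times\{0\}\times\{*\}$ as base points, and move between them along this
line.

We single out two based $(c-1)$-spheres in the $i$th wall, neither of which
depends on $p$. The first, $\mu_i$, is a small meridian of $\tilde M$ around the
axis. Slide it back along the axis to the foot of the $i$th tube, and then along
the tube until it returns to the wall. The result is a meridian $\nu_i$ of the
tube. Both are joined to the base point by arcs in the wall. Piping $\nu_i$ along
its arc to $\partial\tilde V$ gives an embedded disk $\Delta_i$ in the wall, with
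$\partial\Delta_i\subset\partial\tilde V$.

\begin{lem}\label{L:half}
For each $p$, the inclusion $\partial_i\cup\Delta_i\to Y_{i,p}$ is a homotopy
equivalence. The space $Y_{i,p}\cap T$ is homotopy equivalent to
$S^{c-1}\vee S^{c-1}$. Its $(c-1)$st integral homology is identified with $\Z^2$ by
the linking numbers with the $i$th cap and with the other component of the
embedded manifold.
\end{lem}

\begin{proof}
Each $\Sigma_j(p_j)$ bounds an $(m+1)$-ball in its block. Since $m+2<n$, we can
make these balls miss the interiors of the arcs. Making the tubes thinner, we
can make them miss the bands as well, except where each is attached to its own.
Then we can push the lassos with $j>i$ back into $\tilde M$ across their balls and
bands, and shrink the $i$th cap to a small standard hemisphere on the wall. This
isotopy is supported in $T$. After it, the complement is the complement of
$\tilde M$, which deformation retracts onto $\partial_i$, with one meridian of the
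cap wedged on. The same holds inside $T$. In $Y_{i,p}\cap T$ the sphere $\nu_i$
represents this meridian, as one sees from its linking numbers.
\end{proof}

\subsection{Twisted homology}

Recall that $H_*(\Omega B)=\F[x]$, with $x$ in degree $c-2$. Let $t_i\in H^{c-2}(P)$
be the generator pulled back from the $i$th factor, and put
$$R=H^*(P)\otimes H_*(\Omega B)=\F[t_1,\dots,t_r,x]/(t_1^2,\dots,t_r^2).$$
We give $t_i$ the homological degree $-(c-2)$, and read its index modulo $r$.

For a subspace $A\subset\tX$, let $\hat A$ be the homotopy fiber of $\varphi|_A$. It
consists of the pairs $(y,\ell)$, where $y\in A$ and $\ell$ is a Moore path in $B$
from $*$ to $\varphi(y)$. The group
$$\mathcal H_i=H_*\big(\hat\Y_i,\ \widehat{P\times\partial_i}\big)$$
is an $R$-module, by the cap product and the action of $\Omega B$.

Let $P'\subset P$ be a closed submanifold. Consider a fiberwise map
$a\colon P'\times(D^k,\partial D^k)\to(\Y_i,P\times\partial_i)$ which sends a marked
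point of $\partial D^k$ to the base point. It lifts to $\hat\Y_i$: to $w\in D^k$ we
attach the image under $\varphi\circ a$ of the segment from the marked point to
$w$. So $a$ defines a class $[a]\in\mathcal H_i$. This applies in particular to
families of based spheres. For a single fiber, $a\mapsto[a]$ is additive on
homotopy groups and vanishes on spheres that can be deformed into $\partial_i$.
Restricting $a$ to the locus where $p_j$ is fixed multiplies $[a]$ by $t_j$.

By Lemmas \ref{L:half} and \ref{L:retract}, $\Y_i$ deformation retracts fiberwise
onto $P\times(\partial_i\cup\Delta_i)$. By excision,
\begin{equation}\label{E:free}
\mathcal H_i\cong H_*\big(P\times(\Delta_i,\partial\Delta_i)\times\Omega B\big).
\end{equation}
So $\mathcal H_i$ is the free $R$-module on the class $[\Delta_i]$ of the constant
family over $P$. Let $e_i$ be the class of the constant family $\nu_i-\mu_i$ over
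$P$. In a single fiber, $\mu_i$ can be deformed into $\partial_i$. Hence $e_i$ is
$[\Delta_i]$ times an element of $R$ which is $1$ modulo the $t_j$, and $e_i$ is
also a basis. The inclusion $\Y_{i+1}\subset\Y_i$ therefore sends $e_{i+1}$ to
$\kappa_ie_i$ for a unique $\kappa_i\in R$.

\begin{lem}\label{L:Whitehead}
In a single fiber $Y_{i,p}$, the Whitehead product of $\nu_i$ and $\mu_{i+1}$ has
class $x[\nu_i]$.
\end{lem}

\begin{proof}
By Lemma \ref{L:half}, $\mu_{i+1}$ is homotopic to a sphere $B\subset\partial_i$ on
which $\varphi$ has degree $\pm1$. Adding a multiple of this sphere to $\nu_i$
changes neither of the two classes, so we may assume that $\varphi\circ\nu_i$ is
null-homotopic. It is then enough to treat the pair $(B\vee S,B)$, where
$S=S^{c-1}$ and $\varphi$ collapses $S$. Its twisted homology in degree $2c-3$ is
spanned by $x[S]$. The homotopy fiber of $B\times S\to B$ is $S$, so the twisted
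homology of $(B\times S,B)$ vanishes in this degree. Hence $x[S]$ is the class of
the attaching map of the top cell of $B\times S$, which is the Whitehead product.
\end{proof}

\begin{prop}\label{P:kappa}
We have $\kappa_0\kappa_1\cdots\kappa_{r-1}=t_1\cdots t_r\,x^r$.
\end{prop}

\begin{proof}
The slide that defines $\nu_{i+1}$ takes place in the $i$th block, and it avoids
the embedded manifold for all $p\in P$. So $\nu_{i+1}$ is homotopic there to
$\gamma\cdot\mu_{i+1}$, for a loop $\gamma$ which does not depend on $p$. This loop
runs along the axis, then parallel to $\alpha_{i+1}$, and closes up in the
$(i+1)$st wall. Thus $e_{i+1}$ is represented in $\Y_i$ by the family
$\gamma\cdot\mu_{i+1}-\mu_{i+1}$.

\medskip\noindent{\em Step 1, fixing $p_i$.}
The complement of the embedded manifold in the $i$th block of $T$ is then
independent of the other parameters, and it is simply connected. So $\gamma$
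contracts there, and the family is null-homotopic. It follows that
$t_i\kappa_i=0$, that is, $t_i$ divides $\kappa_i$.

\medskip\noindent{\em Step 2, fixing all parameters except $p_i$.}
Let $P'=S^{c-2}$ be the remaining parameter space. Let $W'\simeq S^{c-1}\vee S^{c-1}$
be the union of $\mu_{i+1}$ and $\nu_i$, with their base paths. By Lemmas
\ref{L:half} and \ref{L:retract}, the part of $\Y_i$ lying in $P'\times T$
deformation retracts fiberwise onto $P'\times W'$. The loop $\gamma$ now defines a
map $P'\to\Omega W'$, hence an element
$$\bar\gamma=a\mu_{i+1}+a'\nu_i\in\pi_{c-1}(W').$$
The coefficient $a'$ is odd. Indeed, it is the value on $P'\times\gamma$ of the
cohomology class given by linking with the $i$th cap. The caps are defined for
all $p_i\in D^{c-1}$, and they meet $D^{c-1}\times\gamma$ exactly once,
transversally, because $\gamma$ runs once parallel to $\alpha_{i+1}$.

The family $\gamma\cdot\mu_{i+1}-\mu_{i+1}$ is a map from $P'$ to the null component
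of $\Omega^{c-1}W'$. It represents, up to sign, the Whitehead product of
$\bar\gamma$ and $\mu_{i+1}$ in $\pi_{2c-3}(W')$; this is G.~W.~Whitehead's
description of the boundary map of the evaluation fibration \cite{Wh}. Deform the
family to be constant outside a small disk in $P'$. Its class in $\mathcal H_i$
is then the class of this Whitehead product in a single fiber. The Whitehead
square of $\mu_{i+1}$ can be deformed into $\partial_i$, so by Lemma
\ref{L:Whitehead} the class is $x\,t_1\cdots t_r\,e_i$. We conclude that
$$\kappa_i\prod_{j\neq i}t_j=x\,t_1\cdots t_r .$$

The two steps show that $\kappa_i=t_i(x+\kappa_i')$, with $\kappa_i'$ in the ideal
generated by the $t_j$. Since $t_1\cdots t_r$ annihilates this ideal, the
proposition follows.
\end{proof}

\subsection{The trace formula}

\begin{thm}\label{T:trace}
The class $\tau(f)$ is the image of $x^r$ under $H_*(\Omega B)\to H_*(LB)$. It is
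nonzero.
\end{thm}

\begin{proof}
Write $\Delta=\Delta_0$, and let $j_t$ be a fiberwise strong deformation retraction
of $\Y_0$ onto $P\times(\partial_0\cup\Delta)$.

\medskip\noindent{\em Step 1, reduction to $\Delta$.}
With $b_t$ and $\chi$ as in the proof of Lemma \ref{L:exists}, let $k_t$ be $b_t$
followed by $y\mapsto j_{t\chi(\theta(y))}(y)$, the latter being the identity where
$\theta\leq1/8$. This homotopy is admissible. We have
$\theta(k_1sy)\geq\min(\theta(y)+7/8,\,0)$, so all fixed points of $k_1s$ lie in
the open set $\{\theta>-1/2\}$. There $k_1s=j_1b_1s$. The maps $j_1b_us$, for
$0\leq u\leq1$, have all their fixed points in $P\times\Delta$, and none on
$\partial$. Hence
$$\tau(f)=I(j_1s,\ \varphi j_ts).$$
Near its fixed set, $j_1s$ takes values in $P\times\operatorname{int}\Delta$. So we
can compute the index from its restriction to $P\times\Delta$, which we write as
$(p,w)\mapsto(p,\sigma_p(w))$. Indeed, a transverse fixed set of the restriction
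is also transverse in $\tX$.

\medskip\noindent{\em Step 2, comparison with twisted homology.}
Identify $\Delta$ with a convex disk, and let $w_0$ be its center. Let
$\ell_{p,w}$ be the image under $\varphi$ of the segment from the marked point to
$w$, and let $h_{p,w}$ be the path $t\mapsto\varphi j_t(p,sw)$. For $0\leq u\leq1$,
consider
$$F_u=\{(p,w)\in P\times\Delta\mid\sigma_p(w)=(1-u)w_0+uw\}.$$
If $w\in\partial\Delta$, then $\sigma_p(w)=sw\notin\Delta$. So, after a small
perturbation, the sets $F_u$ form a compact bordism between the closed manifolds
$F_0$ and $F_1$. It maps to $\Omega B$ by
$$(p,w)\mapsto\ell_{p,w}\cdot h_{p,w}\cdot\ell_{p,\sigma_p(w)}^{-1}.$$
On the fixed set $F_1$, this map is homotopic in $LB$ to $(p,w)\mapsto h_{p,w}$.
Therefore $\tau(f)$ is the image in $H_*(LB)$ of the class of $F_0\to\Omega B$.

The deck transformation, followed by the inclusion $\Y_r\subset\Y_0$, induces an
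$R$-linear endomorphism of $\mathcal H_0$. It sends $e_0$ to
$\kappa_0\cdots\kappa_{r-1}e_0$, so by Proposition \ref{P:kappa} it is
multiplication by $t_1\cdots t_rx^r$. Under \eqref{E:free}, intersecting with $w_0$
identifies $\mathcal H_0$ with $H_*(P\times\Omega B)$, up to a shift of degree. It
sends $[\Delta]$ to $[P]$, and the image of $[\Delta]$ under our endomorphism to
the class of $F_0$. Hence $[F_0]=[\mathrm{pt}]\times x^r$, which proves the first
assertion.

\medskip\noindent{\em Step 3, nonvanishing.}
The holonomy of the fibration $\Omega B\to LB\to B$ is conjugation. So the
differential in its Wang sequence is the commutator with $x$, which is zero in
$\F[x]$. Thus $H_*(\Omega B)\to H_*(LB)$ is injective.
\end{proof}

\section{Applications}\label{S:Applications}

We now prove the theorems of the introduction. Note that $\E$ is open and closed
in $\Emb(M,\operatorname{int}V)$, and that $\operatorname{int}V\cong M\times\R^c$.

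\subsection{Homology of small neighborhoods}

\begin{proof}[Proof of Theorem \ref{T:2}]
For large $r$, the family $f\colon(S^{c-2})^r\to\E$ of \S\ref{S:Lassos} has values
in $\U$. By Theorems \ref{T:class} and \ref{T:trace}, its fundamental class is
nonzero in the homology of $\E$. This proves the first assertion.

Suppose that $\Emb(M,M\times\R^c)$ were homotopy equivalent to a CW complex. The
preimage of a contractible neighborhood in that complex would be a neighborhood
of the zero section whose inclusion is null-homotopic. This contradicts the first
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
The given open embedding identifies $\Emb(M,M\times\R^c)$ with a neighborhood of $f$
in $\Emb(M,N)$. By Theorem \ref{T:2}, no smaller neighborhood is null-homotopic in
it. The last assertion follows because absolute neighborhood retracts are locally
contractible.
\end{proof}

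\begin{cor}\label{C:torus}
For every $m\geq1$ and every nonempty manifold $N$ of dimension at least $m+3$, the
space of locally flat embeddings of the $m$-torus in $N$ is not locally
contractible.
\end{cor}

\begin{proof}
The torus embeds in $\R^{m+1}$, and hence in a chart of $N$, with a product
neighborhood.
\end{proof}

\subsection{Local sections}

\begin{proof}[Proof of Theorem \ref{T:3}]
Suppose that $g\mapsto h_g$ is a continuous section near $f$. Replacing $h_g$ by
$h_g\circ h_f^{-1}$, we may assume that $h_f=\id$. Let $\U$ be a neighborhood of $f$.
Since $\Homeo(N)$ is locally contractible \cite{Ce,EK}, some neighborhood of the
identity is null-homotopic within the set of those $h$ for which $h\circ f\in\U$.
Composing the section, this null-homotopy, and the map $h\mapsto h\circ f$, we
obtain a null-homotopy in $\U$ of a neighborhood of $f$. This contradicts Theorem
\ref{T:1}.
\end{proof}

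\section{An example: circles in Euclidean space}\label{S:Example}

Take $M=S^1$ and $N=\R^n$, with $n\geq4$. Each lasso is now a small circle at the end
of a thin band. The band of each lasso passes by the circle of the preceding one,
on the side prescribed by a point of $S^{n-3}$, and the $r$ lassos go once around
the knot. Every member of the family is a smooth unknot, and so is close to the
round circle in the usual sense of being isotopic to it by a small isotopy. It is
only the family as a whole that cannot be undone inside the solid torus.

\begin{thm}\label{T:circles}
For $n\geq4$, the space $\Emb(S^1,\R^n)$ is not locally contractible at any of its
points, and $\Emb(S^1,S^1\times\R^{n-1})$ does not have the homotopy type of a CW
complex.
\end{thm}

\begin{proof}
A locally flat circle in $S^n$ is topologically unknotted, by Stallings \cite{St}
for $n\geq5$ and Gluck \cite{Gl} for $n=4$. So every locally flat circle in $\R^n$ has
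a product neighborhood. Now apply Theorems \ref{T:1} and \ref{T:2}.
\end{proof}

\begin{rem}
It matters that the chain closes up around an essential loop. Consider instead
the locally flat embeddings $g\colon\R^m\to\R^n$ that agree with the inclusion
outside the unit disk, with the uniform topology. The Alexander trick
$g_t(u)=t\,g(u/t)$ multiplies the distance to the inclusion by $t$, so this space is
locally contractible at the inclusion. We do not know whether $\Emb(S^m,\R^n)$ is
locally contractible when $2\leq m\leq n-3$.
\end{rem}

\begin{thebibliography}{Me2}

\bibitem[Ce]{Ce} A.~V.~\v{C}ernavski\u{\i}, \emph{Local contractibility of the group of
homeomorphisms of a manifold}, Math. USSR-Sb. \textbf{8} (1969), 287--333.

\bibitem[CF]{CF} P.~E.~Conner, E.~E.~Floyd, \emph{Differentiable periodic maps},
Springer-Verlag, Berlin, 1964.

\bibitem[DV]{DV} R.~J.~Daverman, G.~A.~Venema, \emph{Embeddings in manifolds},
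Graduate Studies in Mathematics, 106, Amer. Math. Soc., Providence, RI, 2009.

\bibitem[Do]{Do} A.~Dold, \emph{The fixed point index of fibre-preserving maps},
Invent. Math. \textbf{25} (1974), 281--297.

\bibitem[EK]{EK} R.~D.~Edwards, R.~C.~Kirby, \emph{Deformations of spaces of
imbeddings}, Ann. of Math. \textbf{93} (1971), 63--88.

\bibitem[Fa]{Fa} F.~T.~Farrell, \emph{The obstruction to fibering a manifold over a
circle}, Indiana Univ. Math. J. \textbf{21} (1971), 315--346.

\bibitem[GN]{GN} R.~Geoghegan, A.~Nicas, \emph{Parametrized Lefschetz--Nielsen fixed
point theory and Hochschild homology traces}, Amer. J. Math. \textbf{116} (1994),
397--446.

\bibitem[Gl]{Gl} H.~Gluck, \emph{Unknotting $S^1$ in $S^4$}, Bull. Amer. Math. Soc.
\textbf{69} (1963), 91--94.

\bibitem[GK]{GK} M.~Gomez-Lopez, A.~Kupers, \emph{The homotopy type of the
topological cobordism category}, arXiv:1810.05277.

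\bibitem[Gu]{Gu} V.~Gutev, \emph{Selections and approximations in finite-dimensional
spaces}, Topology Appl. \textbf{146--147} (2005), 353--383.

\bibitem[La]{La} R.~Lashof, \emph{Embedding spaces}, Illinois J. Math. \textbf{20}
(1976), 144--154.

\bibitem[Me1]{Me1} S.~A.~Melikhov, \emph{Topological isotopy and finite type
invariants}, arXiv:2406.09331.

\bibitem[Me2]{Me2} S.~A.~Melikhov, \emph{Is every knot isotopic to the unknot?},
arXiv:2406.09365.

\bibitem[MR]{MR} S.~A.~Melikhov, D.~Repov\v{s}, \emph{$n$-Quasi-isotopy: I. Questions
of nilpotence}, J. Knot Theory Ramifications \textbf{14} (2005), 571--602.

\bibitem[Pa]{Pa} R.~S.~Palais, \emph{Local triviality of the restriction map for
embeddings}, Comment. Math. Helv. \textbf{34} (1960), 305--312.

\bibitem[Qu]{Qu} F.~Quinn, \emph{Ends of maps, I}, Ann. of Math. \textbf{110} (1979),
275--331.

\bibitem[SW]{SW} K.~Sakai, T.~Watanabe, \emph{1-loop graphs and configuration space
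integral for embedding spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{152}
(2012), 497--533.

\bibitem[St]{St} J.~Stallings, \emph{On topologically unknotted spheres}, Ann. of
Math. \textbf{77} (1963), 490--503.

\bibitem[We]{We} M.~Weiss, \emph{What does the classifying space of a category
classify?}, Homology Homotopy Appl. \textbf{7} (2005), 185--195.

\bibitem[Wh]{Wh} G.~W.~Whitehead, \emph{On products in homotopy groups}, Ann. of
Math. \textbf{47} (1946), 460--475.

\end{thebibliography}

\end{document}
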